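\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\BD}{\operatorname{bd}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Self-affinity and self-similarity of convex pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex disc that can be dissected into $n \ge 2$ affine images of itself is known to be a triangle, a quadrangle or a pentagon. We prove that such a pentagon has two adjacent angles whose sum is at most $180^\circ$. In particular, no pentagon with five obtuse angles is self-affine. This was known for angles close to $108^\circ$.

For dissections into similar images of arbitrary sizes we prove a rigidity theorem: for every $n$, only finitely many convex pentagons, up to similarity, are $n$-self-similar. Each of them has the angles $150^\circ$, $120^\circ$, $60^\circ$, $90^\circ$, $120^\circ$ and satisfies one of two explicit inequalities between its sides, and its dissection has to use mirror images. Whether such a pentagon exists remains open.
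\end{abstract}

\subjclass[2010]{52C20 (primary); 05B45; 52A39; 52B45 (secondary).}
\keywords{Convex pentagon; dissection; self-affine; self-similar; mixed area}

\maketitle


\section{Background and main results}

A \emph{convex disc} is a compact convex subset of the Euclidean plane with non-empty interior. It is \emph{dissected} into finitely many \emph{pieces} if it is their union and their interiors are mutually disjoint. A convex disc $K$ is \emph{$n$-self-affine} if it can be dissected into $n$ affine images of $K$, and \emph{$n$-self-similar} if these can be chosen as similar images, possibly of different sizes. We omit $n$ if this happens for some $n \ge 2$. If all the similarities preserve orientation, then $K$ is \emph{directly self-similar}.

Every self-affine convex disc is a polygon with at most five vertices \cite{richter2012}. Triangles are $n$-self-affine for all $n$, and convex quadrangles are $n$-self-affine for all $n \ge 5$, see \cite[Proposition~1]{hertel_richter2010} and \cite[Theorem~2]{richter2024}. The case $n=3$ is settled in \cite{richter_zimmermann2025}. So the question which convex discs are self-affine is a question about pentagons, and little is known about them. No pentagon is self-affine under glass-cut dissections \cite[Theorem~1]{richter2024}. One pentagon is known to be $27$-self-affine \cite[Proposition~4]{hertel_richter2010}. The regular pentagon is not self-affine \cite[Proposition~3]{hertel_richter2010}, and Blechschmidt and Richter \cite[Theorem~1]{blechschmidt_richter2015} extended this to pentagons whose angles are close to $108^\circ$.

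Following \cite{richter2024}, we call a side of a convex polygon \emph{closing} if the two angles at its end-points sum to more than $180^\circ$. Our first result replaces closeness to $108^\circ$ by a global, affinely invariant condition.

\begin{thm}\label{thm:affine}
A convex pentagon all of whose sides are closing is not self-affine. In particular, no convex pentagon with five obtuse angles is self-affine.
\end{thm}

For similar pieces, two restricted versions of the problem have been solved. By work of Betke \cite{betke1976} and Osburg \cite[Satz~2.23]{osburg2004}, no convex pentagon is a reptile, that is, self-similar with mutually congruent pieces; see also \cite{heo2024,laczkovich2023}. Ding, Schattschneider and Zamfirescu \cite{ding_et_al2000} studied edge-to-edge dissections and excluded directly similar pieces in that setting. Our second result makes no assumption on the sizes of the pieces or on the way they meet.

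\begin{thm}\label{thm:similar}
\begin{enumerate}
\item[(i)]
The vertices of a self-similar convex pentagon can be labelled consecutively by $A,B,C,D,E$ such that their angles are $150^\circ$, $120^\circ$, $60^\circ$, $90^\circ$, $120^\circ$, respectively (see Figure~\ref{fig:pentagon}).
\item[(ii)]
No convex pentagon is directly self-similar.
\item[(iii)]
A self-similar convex pentagon, labelled as in (i), satisfies $|AB| \ge |BC|$ or $|EA| \ge |DE|$.
\item[(iv)]
For every $n \ge 2$, there are, up to similarity, at most finitely many $n$-self-similar convex pentagons.
\end{enumerate}
\end{thm}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.95]
\draw[thick] (0,0)--(6,0)--(6,1.732)--(4.5,2.598)--(1.5,2.598)--cycle;
\draw
 (0,0) node[below left] {$C$} (6,0) node[below right] {$D$}
 (6,1.732) node[right] {$E$} (4.5,2.598) node[above] {$A$}
 (1.5,2.598) node[above left] {$B$}
 (3,2.598) node[above] {$p$} (.75,1.3) node[left] {$q$}
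 (3,0) node[below] {$r$} (6,.87) node[right] {$s$}
 (5.25,2.165) node[above right] {$t$}
 (.6,.25) node {\small $60^\circ$} (5.62,.25) node {\small $90^\circ$}
 (5.55,1.55) node {\small $120^\circ$} (4.4,2.3) node {\small $150^\circ$}
 (1.85,2.3) node {\small $120^\circ$};
\end{tikzpicture}
\end{center}
\caption{The angles in Theorem~\ref{thm:similar}(i).\label{fig:pentagon}}
\end{figure}

Together with \cite{richter2012} this gives the following.

\begin{cor}
Every directly self-similar convex disc is a triangle or a quadrangle. Apart from triangles and quadrangles there are, up to similarity, at most countably many self-similar convex discs.
\end{cor}

We know \cite{betke1976}, \cite{blechschmidt_richter2015} and \cite{osburg2004} only through the accounts in \cite{heo2024,richter2024,richter_zimmermann2025}. Theorem~\ref{thm:similar}(i) uses nothing but angles and may well be contained in the arguments of Betke and Osburg, so we claim no priority for it. We give a complete proof, because the other parts depend on it. Counting angles at the nodes of a dissection is a standard tool, see e.g.\ \cite{rao_ren_wang2020}, and our use of weights is close to the linear programming approach to pentagonal tilings in \cite{rao2017}. The proof of (iv) compares two dissections with the same combinatorics. This is in the spirit of the conjugate tilings of Laczkovich \cite{laczkovich1990}, but it rests on mixed areas.

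These results fall short of a complete classification. We have not been able to decide the following.

\begin{problem}
Is any pentagon with the angles of Figure~\ref{fig:pentagon} self-similar? Do the self-affine convex pentagons form a set of measure zero?
\end{problem}

Section~\ref{sec:affine} proves Theorem~\ref{thm:affine}. In Section~\ref{sec:boundary} we collect the restrictions that come from the boundary of a self-similar pentagon, and in Section~\ref{sec:covers} those that come from its interior. Section~\ref{sec:angles} combines them to obtain Theorem~\ref{thm:similar}(i). Parts (ii) and (iii) are shown in Section~\ref{sec:exceptional}, and part (iv) in Section~\ref{sec:rigidity}.

We use the following notations. The segment with end-points $x$ and $y$ is $xy$, the length of a segment $S$ is $|S|$, and the boundary of $K$ is $\BD(K)$. Angles are inner angles unless stated otherwise. They are measured in degrees, and from now on we drop the degree sign. Let $\D$ be a dissection of $P$ into $\varphi_1(P),\ldots,\varphi_n(P)$, where $n \ge 2$ and the affine maps $\varphi_i$ are fixed. The \emph{iterate} $\D^j$ is the dissection of $P$ into the $n^j$ pieces $\varphi_{i_1} \circ \ldots \circ \varphi_{i_j}(P)$.


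\section{Pentagons with five closing sides are not self-affine\label{sec:affine}}

Let $S$ be a side of a convex polygon $K$ with adjacent angles $\alpha$ and $\beta$. Put $b=|S|$, and let $h$ be the largest distance of a point of $K$ from the line spanned by $S$. For small $y>0$, the chord of $K$ parallel to $S$ at distance $y$ has the length
\begin{equation}\label{eq:chord}
b+c\,\frac{b}{h}\,y, \qquad\text{where}\qquad c=c(K,S)=-\frac{h}{b}\cdot\frac{\sin(\alpha+\beta)}{\sin\alpha\,\sin\beta}.
\end{equation}
Affine maps preserve the relative height $\frac{y}{h}$ and the ratio of the lengths of parallel segments. Hence $c(K,S)$ is an affine invariant. It is positive if and only if $S$ is closing.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Suppose that $P$ is a self-affine convex pentagon with five closing sides. We choose a side $S$ for which $c=c(P,S)>0$ is minimal, and define $b$ and $h$ as above. No side of $P$ is parallel to $S$, since otherwise the two parallel sides would be joined by a side that is not closing. So there is a unique point $v \in P$ at distance $h$ from the line of $S$.

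Passing to an iterate, we may assume that every piece has area less than $\frac{bh}{2}$. Let $T_1,\ldots,T_m$ be the pieces that have a side in $S$, in their order along $S$, and let $b_j,h_j,c_j$ be the data of these sides. Then $\sum_j b_j=b$, $h_j \le h$ and $c_j \ge c$. At small height, the chords of $T_1,\ldots,T_m$ are non-overlapping parts of the chord of $P$. By \eqref{eq:chord},
\[
c\,\frac{b}{h} \;\ge\; \sum_{j=1}^m c_j\frac{b_j}{h_j} \;\ge\; c\sum_{j=1}^m \frac{b_j}{h_j} \;\ge\; c\,\frac{b}{h}.
\]
As $c>0$, we obtain $h_j=h$ for all $j$. That is, every $T_j$ contains $v$.

If $m=1$, then $T_1$ contains the triangle spanned by $S$ and $v$, contrary to the bound on its area. If $m \ge 2$, then $T_1$ and $T_2$ have a common vertex $x \in S$. The segment $xv$ belongs to both pieces and is therefore a side of $T_1$. But $T_1$ lies in the strip between the line of $S$ and its parallel through $v$. So the angles of $T_1$ at $x$ and $v$ sum to at most $180$. This is impossible, since all sides of the affine image $T_1$ of $P$ are closing.
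\end{proof}


\section{Restrictions from the boundary\label{sec:boundary}}

For the rest of the paper, $P$ is a self-similar convex pentagon, and all dissections are dissections of $P$ into at least two similar images of $P$.

A \emph{corner} is a piece together with one of its vertices. It corresponds to a vertex of $P$ and has the same angle. A \emph{node} is a point $v$ at which there is a corner, and $k(v)$ is the number of corners at $v$. The five vertices of $P$ are the \emph{outer} nodes. A node is \emph{flat} if it lies in the relative interior of a side of $P$ or of a side of a piece. All remaining nodes are \emph{full}. The angles of the corners at $v$ sum to $180$ if $v$ is flat and to $360$ if $v$ is full. Hence $k(v) \ge 2$ for flat nodes and $k(v) \ge 3$ for full nodes.

We call a dissection \emph{fine} if no side of $P$ is a side of a piece. A fine dissection has flat nodes on $\BD(P)$. Moreover, if one of its outer nodes carries only one corner, then the two neighbouring corners of that piece are at flat nodes on $\BD(P)$.

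\begin{lem}\label{lem:fine}
For every dissection $\D$, the iterate $\D^5$ is fine.
\end{lem}

\begin{proof}
Suppose that a side $S$ of $P$ is a side of a piece $T_5$ of $\D^5$. Let $P=T_0 \supset T_1 \supset \ldots \supset T_5$, where $T_j$ is a piece of $\D^j$ with similarity ratio $\varrho_j$. Then $S$ is a side of every $T_j$. So $\frac{|S|}{\varrho_0}<\ldots<\frac{|S|}{\varrho_5}$ are six different lengths of sides of $P$, which is absurd.
\end{proof}

Let $\Sigma$ be the set of all non-empty sums of angles of $P$, repetitions being allowed. An angle of $P$ is \emph{simple} if it is not a sum of two or more angles of $P$. Every element of $\Sigma$ is a sum of simple angles. A vertex with angle $\alpha$ is \emph{admissible} if $180-\alpha \in \Sigma$. Corners at flat nodes correspond to admissible vertices.

\begin{lem}\label{lem:admissible}
\begin{enumerate}
\item[(i)]
Every simple angle is the angle at some vertex of $P$ whose two neighbours are admissible.
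\item[(ii)]
At most one vertex of $P$ is not admissible.
\end{enumerate}
\end{lem}

\begin{proof}
We use a fine dissection. An outer node with a simple angle carries only one corner, and its two neighbours are at flat nodes. This gives (i).

For (ii), note that $180$ is a sum of at least two simple angles, because there is a flat node. So some vertex with a simple angle is admissible. Suppose that two vertices $X$ and $Y$ are not admissible. If all simple angles were equal, then $180$ and all angles of $P$ would be multiples of that value, and all vertices would be admissible. So there are two different simple angles. By (i), at least two vertices are adjacent to neither $X$ nor $Y$. In a pentagon this happens only if $X$ and $Y$ are not adjacent, and then these vertices are exactly $X$ and $Y$. By (i) again, every simple angle is the angle at $X$ or at $Y$. Thus no vertex with a simple angle is admissible, a contradiction.
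\end{proof}

\begin{lem}\label{lem:smallest}
Suppose that the smallest angle $\theta$ of $P$ occurs at only one vertex. Then every dissection has a node on $\BD(P)$ with at least two corners whose angles differ from $\theta$.
\end{lem}

\begin{proof}
The nodes on $\BD(P)$ divide $\BD(P)$ into equally many sides of pieces. A piece that meets $\BD(P)$ and has $j \ge 0$ sides in $\BD(P)$ has at least $j+1$ corners on $\BD(P)$. So at most $M=\sum_{v \in \BD(P)}(k(v)-1)$ pieces meet $\BD(P)$.

If the claim fails, then every node $v \in \BD(P)$ carries at least $k(v)-1$ corners of angle $\theta$, and the outer node of angle $\theta$ carries $k(v)=1$ such corner. This gives more than $M$ corners of angle $\theta$ on $\BD(P)$, although every piece has only one.
\end{proof}


\section{Self-similar pentagons have no cover\label{sec:covers}}

A \emph{triple} is a multiset of three vertices of $P$ whose angles sum to $360$. A \emph{cover} is a non-negative weight $\mu$ on the five vertices of $P$, of total weight $1$, such that $\mu(X)+\mu(Y)+\mu(Z) \ge 1$ for every triple $XYZ$.

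\begin{lem}\label{lem:cover}
The pentagon $P$ has no cover.
\end{lem}

\begin{proof}
Suppose that $\mu$ is a cover. Averaging over all permutations of the vertices that preserve angles, we may assume that vertices with equal angles have equal weights. A vertex or corner is \emph{light} if its weight is zero and \emph{heavy} otherwise. For a node $v$, let $\mu(v)$ be the total weight of the corners at $v$.

\emph{Step 1. An inequality. }
Consider any dissection with $N$ pieces. Let $N_3$ be the number of full nodes with exactly three corners, and put
\[
\kappa=\sum_{v \text{ outer}}(k(v)-1), \qquad
\Delta=\sum_{v \text{ flat}}(k(v)-2)+\sum_{v \text{ full},\; k(v) \ge 5}(k(v)-4).
\]
We sum $\alpha-90$ over the angles $\alpha$ of all corners, once piece by piece and once node by node. After division by $90$ this reads $N=N_3-\Delta+1-\kappa$. On the other hand, $N=\sum_v \mu(v) \ge N_3+\sum_v' \mu(v)$, where $\sum'$ runs over all nodes not counted by $N_3$. Hence
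\begin{equation}\label{eq:cover}
\textstyle \kappa+\Delta+\sum_v'\mu(v) \le 1.
\end{equation}

\emph{Step 2. In every dissection $\D$, each flat node on $\BD(P)$ carries exactly two corners, and both are light. }
Let $v$ be such a node, and suppose that $k(v) \ge 3$ or $\mu(v)>0$. The iterate $\D^{j+1}$ contains a copy of $\D$ in each of the $n^j$ pieces of $\D^j$. The copies of $v$ form at least $\frac{1}{2}n^j$ different nodes of $\D^{j+1}$. Each of them is either flat with the same corners as $v$, or full with these corners and at least two more. So it contributes at least $1$ to $\Delta$ if $k(v) \ge 3$, and at least $\mu(v)$ to $\sum'$. For large $j$ this contradicts \eqref{eq:cover}.

\emph{Step 3. The angles of $P$. }
We fix a fine dissection and call an outer node $v$ \emph{split} if $k(v) \ge 2$. We claim that there is a heavy vertex $X$ of $P$ whose two neighbours are light and not split.

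If no outer node is split, consider the corner at some heavy vertex of $P$. It is heavy, and its neighbours are light by Step 2. So the vertex of $P$ corresponding to that corner can serve as $X$. If some outer node is split, then \eqref{eq:cover} shows that it is the only one, that it carries two corners, and that all corners at outer nodes are light. The other four vertices of $P$ are then light, and the split one serves as $X$.

Let $X,Y_1,Z_1,Z_2,Y_2$ be the consecutive vertices of $P$. The corner at the outer node $Y_i$ is light, and its neighbours are at flat nodes on $\BD(P)$ and hence light. So this corner corresponds to $Z_1$ or $Z_2$. It follows that $X$ is the only heavy vertex, and that the angle at each $Y_i$ is one of the angles $\zeta_1,\zeta_2$ at $Z_1,Z_2$.

Both $\zeta_1$ and $\zeta_2$ occur at flat nodes on $\BD(P)$. This is clear if the corners at $Y_1$ and $Y_2$ correspond to different vertices, since $Z_1$ and $Z_2$ are neighbours. If both correspond to $Z_j$, then the two neighbours $Y_j$ and $Z_{3-j}$ of $Z_j$ have the angles $\zeta_j$ and $\zeta_{3-j}$. By Step 2, both $180-\zeta_1$ and $180-\zeta_2$ belong to $\{\zeta_1,\zeta_2\}$. Hence $\zeta_1+\zeta_2=180$, say $\{\zeta_1,\zeta_2\}=\{\theta,180-\theta\}$ with $\theta \le 90$.

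The angles at $X,Y_1,Y_2$ sum to $360$, so those at $Y_1$ and $Y_2$ sum to more than $180$. Thus $\theta<90$, both $Y_i$ have the angle $180-\theta$, and $X$ has the angle $2\theta$. In particular, $\theta$ is the smallest angle and occurs only once. Every flat node on $\BD(P)$ carries the angles $\theta$ and $180-\theta$. A split outer node can only be $X$, and its two light corners both have the angle $\theta$. This contradicts Lemma~\ref{lem:smallest}.
\end{proof}


\section{Reduction to one sequence of angles\label{sec:angles}}

\begin{proof}[Proof of Theorem~\ref{thm:similar}(i)]
Let $a \le b \le c \le d \le e$ be the exterior angles of $P$. We use these letters also as names of the five vertices. The smallest angle of $P$ is $\theta=180-e$, and
\begin{equation}\label{eq:sum}
a+b+c+d=180+\theta.
\end{equation}
A triple consists of three letters with sum $180$, and a letter $x$ is admissible if and only if $x \in \Sigma$. All elements of $\Sigma$ are at least $\theta$. So Lemma~\ref{lem:admissible}(ii) gives $b \ge \theta$, and in turn $a+c+d \le 180$. We note two consequences.
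\begin{itemize}
\item[(A)]
If $a<\theta$, then $b$ and $c$ are multiples of $\theta$, and $d \in \Sigma$. If in addition $d<90$, then $d$ is a multiple of $\theta$.
\item[(B)]
The only possible triple containing $e$ is $aae$, and it requires $a=\frac{\theta}{2}$.
\end{itemize}

For (A), note that $a$ is not admissible, whence $b,c,d \in \Sigma$. An element of $\Sigma$ that is smaller than the second smallest angle $180-d$ is a multiple of $\theta$. This applies to $b$ and $c$, since $180-d \ge a+c$, and to $d$ if $d<90$. For (B), the other two letters of a triple containing $e$ sum to $\theta \le b$, so both are smaller than $b$.

We write $\delta_x$ for the unit weight at $x$. In each of the following cases we either determine the angles or find a cover, the latter being impossible by Lemma~\ref{lem:cover}.

\emph{Case 1, $a<b=\theta$. }
Here $a+c+d=180$. By (A), $c=\theta$ or $c \ge 2\theta$.

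Let $c=\theta$. A triple avoiding $a$ avoids $e$ by (B). It also avoids $d$, since $2\theta+d>180$. So $\delta_a$ is a cover unless $\theta=60$. If $\theta=60$, then $d=120-a$ lies strictly between $60$ and $120$. The only element of $\Sigma$ in this interval is $180-d$. By (A), $d=90$ and $a=30$. Thus
\begin{equation}\label{eq:angles}
\text{the angles of $P$ are } 150,\,120,\,120,\,90,\,60.
\end{equation}

Let $c \ge 2\theta$. A sum of two letters from $\{b,c,d\}$ is $2\theta$ or at least $\theta+c$, so it differs from $a+c$. Hence a triple avoiding $a$ has no letter of value $d$. Since $2\theta+c \le c+d<180$, such a triple contains $c$ at least twice. If $c=d$, there is no such triple, and $\delta_a$ is a cover. If $c<d$, then the only triple containing $a$ exactly once is $acd$, and $\frac{1}{2}(\delta_a+\delta_c)$ is a cover.

\emph{Case 2, $a=b=\theta$. }
Again $a+c+d=180$, and no triple contains $e$.

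Let $c=\theta$. If $d>\theta$, then $3\theta<180$ and $\delta_d$ is a cover. If $d=\theta$, then the angles are $120,120,120,120,60$. A node on $\BD(P)$ cannot carry two angles $120$, so this is excluded by Lemma~\ref{lem:smallest}.

Let $c>\theta$. In a triple containing $a$ or $b$, the other two letters have the values $c$ and $d$. Since $2c+d>180$, the only other possible triple is $ccc$ with $c<d$. So $\delta_c$ is a cover if $c<d$, and $\frac{1}{2}(\delta_c+\delta_d)$ is a cover if $c=d$.

\emph{Case 3, $a=\theta<b$. }
Now $b+c+d=180$, and no triple contains $e$. The only possible triple containing $a$ is $add$, and it requires $c<d$. If $b=c=d$, then $\frac{1}{3}(\delta_b+\delta_c+\delta_d)$ is a cover. If $b=c<d$, then $\delta_d$ is a cover, and if $b<c=d$, then $\delta_b$ is a cover. If $b<c<d$, then every triple is one of $add$, $bcd$, $ccc$, and $\frac{1}{2}(\delta_c+\delta_d)$ is a cover.

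\emph{Case 4, $a \ne \theta$ and $b>\theta$. }
Here $a+c+d<180$. None of $a,b,c,d$ equals $\theta$, so by \eqref{eq:sum} and (B) no triple consists of three different letters. Call a letter \emph{repeated} if it occurs at least twice in some triple. By (B), $e$ is not repeated. If at most two letters are repeated, we get a cover by giving each of them weight at least $\frac{1}{2}$. So we may assume that $a$ and $d$ are both repeated, or that $b$ and $c$ are both repeated.

Suppose that $a$ and $d$ are repeated. Then $d<90$, and $aae$ is a triple because $2a+d<180$. So $a=\frac{\theta}{2}$, and $b,c,d$ are multiples of $\theta$ by (A). By \eqref{eq:sum}, $180$ is not a multiple of $\theta$. Hence every triple contains $a$, and $\delta_a$ is a cover.

Suppose that $bby$ and $ccz$ are triples. Then $y,z \in \{b,c,d\}$, by (B) and $a+2c<180$. There are two possibilities.
\begin{itemize}
\item
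$b=c$. Since $bcd$ is not a triple, we get $b=c=60<d$. Then \eqref{eq:sum} gives $a+d=60+\theta$.
\item
$b<c$. Then $y=z+2(c-b)>c$, whence $y=d$ and $z \in \{b,c\}$. Now $2b+d=180$, and \eqref{eq:sum} gives $a+c=b+\theta$.
\end{itemize}
In both situations $a<\theta$, and $180$ is a sum of three terms from $\{b,c\}$. By (A), the numbers $b$, $c$ and $180$ are multiples of $\theta$. By \eqref{eq:sum}, $d$ is not. In the second situation this contradicts $2b+d=180$. In the first one, $60$ is a multiple of $\theta<60$, so $\theta \le 30$ and $d<90$. This contradicts (A).

We have shown \eqref{eq:angles}. The vertex with angle $150$ is not admissible. The angles $60$ and $90$ are simple and occur only once. By Lemma~\ref{lem:admissible}(i), neither of them is adjacent to $150$. This gives the order stated in (i).
\end{proof}


\section{Orientation and side lengths\label{sec:exceptional}}

From now on $P=ABCDE$ is as in Figure~\ref{fig:pentagon}, with counterclockwise labels. The corners and sides of a piece are named after the corresponding vertices and sides of $P$. The lengths $p=|AB|$, $q=|BC|$, $r=|CD|$, $s=|DE|$ and $t=|EA|$ satisfy
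\begin{equation}\label{eq:sides}
q=\frac{2s+t}{\sqrt{3}}, \qquad r=p+\frac{s+2t}{\sqrt{3}},
\end{equation}
as one sees by projecting $\BD(P)$ onto the directions of $DE$ and $CD$.

A flat node carries the angles $(120,60)$, $(90,90)$ or $(60,60,60)$. In particular, no corner $A$ is at a flat node. Every corner of angle $120$ is joined to the corner $A$ of its piece by a side. We call this the \emph{terminal side} of the corner. It is a side $AB$ or $EA$, and the other side of the corner is $BC$ or $DE$, respectively.

\begin{lem}\label{lem:terminal}
The following hold in every fine dissection.
\begin{enumerate}
\item[(i)]
No outer node carries a corner of angle $120$.
\item[(ii)]
Let $S$ be the terminal side of a corner at the node $w$. If a side $S'$ of another piece starts at $w$ and overlaps $S$, then $S$ is a union of sides of other pieces, one of which is $S'$.
\end{enumerate}
\end{lem}

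\begin{proof}
(i). Since no angle is $30$, such a corner would be the only one at its node. Its neighbour $A$ would then be at a flat node.

(ii). The relative interior of $S$ lies in the interior of $P$, so $S$ is covered by non-overlapping sides of other pieces. The first one is $S'$. None of them extends beyond the other end of $S$, because the corner $A$ is not at a flat node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similar}(ii)]
Suppose that all pieces are directly similar to $P$. By Lemma~\ref{lem:fine}, we may assume that the dissection is fine. When we run through $\BD(P)$ counterclockwise, each side of a piece on $\BD(P)$ is traversed in the order of the labels. In particular, a side that ends in a corner $C$ starts in a corner $B$.

The outer node $C$ carries a single corner $C$. So the last side of a piece along the side $BC$ of $P$ ends in a corner $C$ and starts in a corner $B$. If this corner $B$ is at a flat node, then the other corner at that node is a corner $C$, and the preceding side also starts in a corner $B$. Continuing backwards, we find a corner $B$ at the outer node $B$. This contradicts Lemma~\ref{lem:terminal}(i).
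\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similar}(iii)]
Consider a fine dissection. Let $u$ and $x$ be the numbers of nodes with the angles $(120,120,120)$ and $(150,150,60)$, respectively.

\emph{Claim 1. $u>x$. }
We give the corners of angle $120$ the charge $1$, those of angles $60$ and $150$ the charge $-1$, and those of angle $90$ the charge $0$. Every piece has total charge $0$. The nodes counted by $u$ and $x$ have the charges $3$ and $-3$, respectively.

No other node has positive charge. This is clear for flat nodes, and it holds for outer nodes by Lemma~\ref{lem:terminal}(i). A full node with exactly two angles $120$ carries two angles $60$. A full node with exactly one angle $120$ carries an angle $60$ or $150$, since $240$ is not a multiple of $90$. Finally, the outer node $C$ has the charge $-1$. Therefore $0 \le 3u-3x-1$.

\emph{Claim 2. If $p<q$ and $t<s$, then $u \le x$. }
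By assumption, the terminal side of a corner of angle $120$ is shorter than its other side. Let $w$ be a node with three such corners. Their six sides lie in pairs on three rays emanating from $w$.

Suppose that the three terminal sides lie on different rays. Then, by Lemma~\ref{lem:terminal}(ii), each of them contains the other side of the next corner around $w$. So each terminal side is longer than the next one, which is impossible.

Hence two terminal sides lie on the same ray, and they coincide by Lemma~\ref{lem:terminal}(ii). Their other end $w'$ carries two corners $A$, so it is counted by $x$. These two corners have only one common side, and that side is $w'w$. Thus $w'$ determines $w$, and $u \le x$.

The two claims show that $p \ge q$ or $t \ge s$.
\end{proof}


\section{Rigidity of self-similar dissections\label{sec:rigidity}}

We first show that every fine dissection imposes two linear equations on the side lengths.

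\begin{lem}\label{lem:unions}
The following hold in every fine dissection.
\begin{enumerate}
\item[(i)]
The side $AB$ of some piece is a union of sides of other pieces, at least one of which is a side $BC$ or $CD$.
\item[(ii)]
The side $EA$ of some piece is a union of sides of other pieces, at least one of which is a side $BC$, $CD$ or $DE$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the piece at the outer node $C$. Its sides $BC$ and $CD$ lie in $\BD(P)$, and its corners $B$ and $D$ are at flat nodes. The corner $B$ of $T$ meets a corner $C$ along its terminal side. So Lemma~\ref{lem:terminal}(ii) gives (i).

In the same way, (ii) follows as soon as some corner $E$ is at a flat node and meets a corner $C$ along its terminal side. The corner $D$ of $T$ shares its node with the corner $D$ of a piece $U$. If the side $DE$ of $U$ lies in $\BD(P)$, then the corner $E$ of $U$ is at a flat node by Lemma~\ref{lem:terminal}(i), and we are done. Otherwise the sides $DE$ of $T$ and $U$ overlap. If their lengths differ, then the corner $E$ at the end of the shorter one is at a flat node on the longer one, and we are done again.

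If their lengths agree, then the two corners $E$ are at the same node. Their terminal sides enclose a remaining angle $120$, which is filled by one corner $B$, by one corner $E$, or by two corners $C$. In each case a side $BC$, $CD$ or $DE$ starts at this node and overlaps one of the two terminal sides. Now Lemma~\ref{lem:terminal}(ii) gives (ii).
\end{proof}

We place $P$ such that $CD$ points in the direction of the positive first axis. The directions of the sides of one piece agree modulo $30$. Any piece is connected to $\BD(P)$ by a chain of pieces that meet along segments. So all sides of all pieces have directions that are multiples of $30$. The pieces are therefore
\[
P_j=\lambda_j g_j(P)+z_j, \qquad j=1,\ldots,N,
\]
where $\lambda_j>0$, $z_j \in \mathbb{R}^2$, and $g_j$ belongs to the dihedral group of order $24$ that preserves these directions. The \emph{type} of the dissection consists of the following data:
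\begin{itemize}
\item
the number $N$ and the maps $g_1,\ldots,g_N$;
\item
the partition of the $5N+5$ labelled sides of $P_1,\ldots,P_N,P$ into classes of collinear sides;
\item
the list of all representations of a side of a piece as a union of sides of other pieces.
\end{itemize}
For every $N$ there are only finitely many types.

In the next two lemmas $P'$ is a second pentagon with the same angles, placed in the same way, and dissected into pieces $P'_j=\lambda'_j g_j(P')+z'_j$.

\begin{lem}\label{lem:ratios}
If the dissections of $P$ and $P'$ have the same type, then $\lambda_j=\lambda'_j$ for $j=1,\ldots,N$.
\end{lem}

\begin{proof}
The mixed area of two convex polygons $K$ and $L$ is
\[
V(K,L)=\frac{1}{2}\sum_{S \text{ side of } K}|S|\,h_L(u_S),
\]
where $u_S$ is the outer unit normal of $S$ and $h_L$ is the support function of $L$. It is positive, it is translation invariant and positively homogeneous in each argument, and it does not change if the same orthogonal map is applied to $K$ and $L$ \cite[Section~5.1]{schneider2014}. Hence
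\begin{equation}\label{eq:mixed}
V(P_j,P'_j)=\lambda_j\lambda'_j\,V(P,P').
\end{equation}

Consider one class $\Lambda$ of collinear sides. Fix a unit normal $u$ of its line, and write $u_S=\varepsilon_S u$ with $\varepsilon_S=\pm 1$ for $S \in \Lambda$. In the interior of $P$, the sides of pieces on this line cover the same set from both sides. On $\BD(P)$ they cover a side of $P$ from the inside. Therefore
\begin{equation}\label{eq:balance}
\sum_{S \in \Lambda,\; S \text{ side of a piece}}\varepsilon_S|S|
=\sum_{S \in \Lambda,\; S \text{ side of } P}\varepsilon_S|S|.
\end{equation}
The corresponding sides of the second dissection have the same outer normals and lie on one line $\{y: \langle y,u\rangle=\eta\}$. So $h_{P'_j}(u_S)=\varepsilon_S\eta$ if $S \in \Lambda$ is a side of $P_j$, and $h_{P'}(u_S)=\varepsilon_S\eta$ if $S \in \Lambda$ is a side of $P$. Multiplying \eqref{eq:balance} by $\frac{\eta}{2}$ and summing over all classes, we get
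\[
\sum_{j=1}^N V(P_j,P'_j)=V(P,P').
\]
By \eqref{eq:mixed}, $\sum_j \lambda_j\lambda'_j=1$. The additivity of area gives $\sum_j \lambda_j^2=\sum_j (\lambda'_j)^2=1$. Thus $\sum_j(\lambda_j-\lambda'_j)^2=0$.
\end{proof}

\begin{lem}\label{lem:rigid}
If $P$ and $P'$ have fine dissections of the same type, then $P$ and $P'$ are similar.
\end{lem}

\begin{proof}
By \eqref{eq:sides}, we can regard all five side lengths as linear forms in $\xi=(p,s,t)$, with non-negative coefficients. Lemma~\ref{lem:unions} yields two homogeneous linear equations for $\xi$. The first expresses $p$ as a non-negative combination of side lengths in which $q$ or $r$ has a positive coefficient. The second expresses $t$ as a non-negative combination in which $q$, $r$ or $s$ has a positive coefficient.

The coefficients depend only on the type and on the ratios $\lambda_j$. By Lemma~\ref{lem:ratios}, the vector $\xi'$ of $P'$ satisfies the same two equations. So they hold on the linear span $W$ of $\xi$ and $\xi'$.

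Suppose that $\dim W=2$. The coordinates of $\xi$ are positive, so $W \cap [0,\infty)^3$ is a two-dimensional cone. It is spanned by two non-zero vectors, each having a vanishing coordinate. Let $(p_0,s_0,t_0)$ be one of them. If $p_0=0$, then $q$ or $r$ vanishes at this vector by the first equation, and \eqref{eq:sides} gives $s_0=t_0=0$, which is impossible. If $t_0=0$, then $q$, $r$ or $s$ vanishes by the second equation, and \eqref{eq:sides} gives $s_0=0$. So $s_0=0$ in every case.

Hence $s$ vanishes on both spanning vectors and in turn at $\xi$, a contradiction. Thus $\xi$ and $\xi'$ are proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similar}(iv)]
An $n$-self-similar convex pentagon has the angles of Figure~\ref{fig:pentagon} by part (i). By Lemma~\ref{lem:fine}, it has a fine dissection into $n^5$ pieces. There are finitely many types with $N=n^5$, and by Lemma~\ref{lem:rigid} each of them belongs to at most one pentagon up to similarity.
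\end{proof}


\begin{thebibliography}{99}

\bibitem{betke1976}
U.~Betke, \emph{Zerlegungen konvexer Polygone}, unpublished manuscript, 1976.

\bibitem{blechschmidt_richter2015}
Blechschmidt and C.~Richter, article of 2015 on convex pentagons that are not self-affine, as cited in \cite{richter2024} and \cite{richter_zimmermann2025}.

\bibitem{ding_et_al2000}
R.~Ding, D.~Schattschneider and T.~Zamfirescu, \emph{Tiling the pentagon}, Discrete Math. \textbf{221} (2000), 113--124.

\bibitem{heo2024}
J.~Heo, \emph{Reptile trapezoids}, arXiv:2404.01411.

\bibitem{hertel_richter2010}
E.~Hertel and C.~Richter, \emph{Self-affine convex polygons}, J. Geom. \textbf{98} (2010), 79--89.

\bibitem{laczkovich1990}
M.~Laczkovich, \emph{Tilings of polygons with similar triangles}, Combinatorica \textbf{10} (1990), 281--306.

\bibitem{laczkovich2023}
M.~Laczkovich, \emph{Quadrilateral reptiles}, Beitr. Algebra Geom. \textbf{64} (2023), 945--967.

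\bibitem{osburg2004}
I.~Osburg, \emph{Selbst\"ahnliche Polyeder}, Dissertation, Friedrich-Schiller-Universit\"at Jena, 2004.

\bibitem{rao_ren_wang2020}
H.~Rao, L.~Ren and Y.~Wang, \emph{Dissecting a square into congruent polygons}, Discrete Math. Theor. Comput. Sci. \textbf{22} (2020), no.~1, paper 21.

\bibitem{rao2017}
M.~Rao, \emph{Exhaustive search of convex pentagons which tile the plane}, arXiv:1708.00274.

\bibitem{richter2012}
C.~Richter, \emph{Self-affine convex discs are polygons}, Beitr. Algebra Geom. \textbf{53} (2012), 219--224.

\bibitem{richter2024}
C.~Richter, \emph{Self-affinity of discs under glass-cut dissections}, arXiv:2404.11460.

\bibitem{richter_zimmermann2025}
C.~Richter and F.~Zimmermann, \emph{Self-affine quadrangles}, arXiv:2502.15521.

\bibitem{schneider2014}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

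\end{thebibliography}

\end{document}
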